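\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Convergence rates for nonequilibrium Langevin dynamics\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Langevin dynamics on $\Z^d$ with finite range interactions and a nonequilibrium force acting on every particle. When the Gibbs measure satisfies a uniform logarithmic Sobolev inequality, we prove exponential convergence to a unique steady state, uniformly in the volume and for all frictions~$\xi$. The admissible force per particle is of order~1 in the overdamped limit. In the Hamiltonian limit it is $\xi^{1+d/2}$ up to a logarithm, instead of the value~$\xi$ known for a fixed number of particles. The exponent $1+d/2$ is optimal: a time-periodic force which is larger by a logarithmic factor can make a uniformly convex lattice metastable. The proof rests on a hypocoercive estimate for the entropy of a region conditioned on all the remaining particles.
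\end{abstract}

\section{Introduction}

In nonequilibrium molecular dynamics, a small force is applied to each particle of a large system, and transport properties are read off the steady state. This procedure is meaningful if the size of the force and the relaxation time can be chosen independently of the number of particles. We study this question for particles labelled by the sites $x$ of a finite set $\Lambda\subset\Z^d$, which evolve as
\begin{equation}
\label{eq:Langevin}
\left\{\begin{aligned}
dq_x & = p_x\,dt,\\
dp_x & = \big(-\nabla_xU(q)+\tau F_x(t,q)\big)\,dt-\xi p_x\,dt+\sqrt{2\xi}\,dW_x.
\end{aligned}\right.
\end{equation}
The mass and the temperature are set to~1, the $W_x$ are independent standard Brownian motions, $\xi>0$ is the friction, and $\nabla_x=\nabla_{q_x}$. The forcing $F$ need not be a gradient, and may depend on time as in~\cite{JPS}. For $\tau=0$, the Gibbs measure $\mu\propto\rme^{-U(q)-|p|^2/2}\,dq\,dp$ is invariant. For $\tau\neq0$ the steady state is in general not explicit.

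Iacobucci, Olla and Stoltz~\cite{IOS} used the hypocoercive methods of~\cite{Villani,DMS} to treat constant forces on a torus. They obtained convergence in $L^2(\mu)$ at a rate of order $\min(\xi,\xi^{-1})$ under the condition
\begin{equation}
\label{eq:IOS}
|\tau|\,|F|\leq\delta\min(\xi,1).
\end{equation}
Here $|F|$ is the Euclidean norm of the whole vector of forces. When all particles are driven, \eqref{eq:IOS} therefore allows a force per particle of order $|\Lambda|^{-1/2}$ only, and nothing remains in the thermodynamic limit.

For reversible dynamics, volume independent convergence follows from a uniform logarithmic Sobolev inequality~\cite{SZ}. Whether the uniqueness regime survives non-reversible perturbations was asked in~\cite{CDS}, and was answered for attractive spin systems in~\cite{CDR}. Rapid mixing is known to make local observables stable under perturbations~\cite{CLMP}; see also~\cite{MRSCT} on the stability of rapid mixing itself. For degenerate noise, infinite systems were studied through gradient bounds in~\cite{KOZ}, and nonequilibrium kinetic equations, including mean field particle systems, in~\cite{HKMR}. We know of no result which is uniform in the volume and covers a fixed anharmonic interaction as $\xi\to0$. In this regime the dynamics is not monotone, it is not close to a product dynamics, and trajectories driven by the same noise need not approach each other.

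The purpose of this work is to find what replaces~\eqref{eq:IOS} for large systems. The results are as follows.
\begin{enumerate}[(1)]
\item It suffices to impose~\eqref{eq:IOS} on the restriction of $F$ to each cube whose side is the distance travelled by a signal during one relaxation time (Theorem~\ref{thm:cv}). In particular,
\begin{enumerate}[(a)]
\item a force of order~1 per particle is admissible in the overdamped limit;
\item a force of order $\xi^{1+d/2}|\ln\xi|^{-d/2}$ per particle is admissible in the Hamiltonian limit;
\item the infinite system has a unique steady state (Corollary~\ref{cor:infinite}).
\end{enumerate}
\item The exponent $1+d/2$ cannot be improved (Theorem~\ref{thm:sharp}). With a force $\Gamma\xi^{1+d/2}$ per particle and $\Gamma\geq C|\ln\xi|^{1/2}$, the relaxation time can exceed $\rme^{c\Gamma^2}$, even for a uniformly convex potential with nearest neighbour interactions.
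\end{enumerate}
The forcing in the second result is periodic in time. We do not determine the best exponent within the smaller class of time independent forces.

Section~\ref{sec:setting} contains the assumptions and two elementary estimates. The convergence results are stated in Section~\ref{sec:cv}, and their optimality is discussed in Section~\ref{sec:sharp}. The main proofs are gathered in Section~\ref{sec:proofs}.

\section{Nonequilibrium Langevin dynamics on a lattice}
\label{sec:setting}

\subsection{Assumptions}

Each position belongs either to $\cD=(\R/2\pi\Z)^n$, in which case we set $\omega=0$, or to $\cD=\R^n$, in which case $\omega=1$. Momenta belong to $\R^n$, and
\[
U(q)=\frac\omega2\sum_{x\in\Lambda}|q_x|^2+\Phi(q).
\]
We write $z_x=(q_x,p_x)$ and $|z_x|^2=\omega|q_x|^2+|p_x|^2$. Distances in $\Z^d$ are taken in the supremum norm, and a box is a product of intervals.

\begin{assumption}
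\label{ass:local}
The functions $\nabla\Phi$ and $F$ are smooth and bounded, with bounded derivatives in~$q$. For some integer $R\geq1$, $\nabla_x\Phi$ and $F_x$ depend only on the positions $q_y$ with $|y-x|\leq R$. Moreover $|\nabla_x\nabla_y\Phi|\leq M$ and $|\nabla_x\Phi|\leq G$, with $G\geq1$.
\end{assumption}

\begin{assumption}
\label{ass:LSI}
For every box $B$ and all values of the positions outside $B$, the conditional law of $(q_x)_{x\in B\cap\Lambda}$ under $\mu$ satisfies the logarithmic Sobolev inequality with constant $\rho>0$: any probability density $f$ with respect to this law obeys $\int f\ln f\leq(2\rho)^{-1}\int|\nabla f|^2/f$.
\end{assumption}

Assumption~\ref{ass:LSI} concerns the equilibrium measure only. It holds at high temperature~\cite{OR}, when $\nabla^2U\geq\rho$~\cite{BGL}, and on the torus under the Dobrushin--Shlosman mixing condition~\cite{SZ}.

Unless otherwise stated, the constants $c,C>0$ depend only on $d,n,R,M,\rho$, and may change from line to line. They never depend on $\Lambda,\xi,\tau,F$ or $G$. On the torus one may take $G\leq C$, by periodicity. We set
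\[
\sigma=\min(\xi,1),\qquad\lambda=\min(\xi,\xi^{-1}),\qquad L=1+\ln\frac G\sigma,
\]
so that $\lambda\xi=\sigma^2$. The size of the forcing is measured by
\begin{equation}
\label{eq:alpha}
\alpha=\frac{|\tau|}{\sigma}\sup_Q\Big(\sum_{x\in Q\cap\Lambda}\gamma_x^2\Big)^{1/2},
\qquad
\gamma_x=\sup_{t,q}|F_x|+\max_y\sup_{t,q}|\nabla_yF_x|,
\end{equation}
where $Q$ runs over the cubes of side $\lceil L/\sigma\rceil$. We assume $\alpha\leq1$ in this section and the next one, so that $|\tau|\gamma_x\leq1$.

We denote by $Z(t)$ the solution of~\eqref{eq:Langevin}, by $\nu^z_t$ its law when $Z(0)=z$, and by $\nu|_S$ the marginal of a law $\nu$ on the sites of~$S$. The total variation distance $\TV$ takes values in $[0,1]$.

\subsection{Moments and speed of propagation}

Let $k$ solve $k''+\xi k'+\omega k=0$ with $k(0)=0$ and $k'(0)=1$. The explicit solution gives
\begin{equation}
\label{eq:k}
|k(t)|\leq C\min(t,\xi^{-1}),\qquad\int_0^\infty\big(\omega|k|+|k'|\big)\,dt\leq\frac C\sigma.
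\end{equation}
It also shows that $|z_x|$ is multiplied by at most $C\rme^{-c\lambda t}$ under the flow of this linear equation. The remaining force $-\nabla_x\Phi+\tau F_x$ is bounded by $2G$. Variation of constants therefore yields the following bound.

\begin{lemma}
\label{lem:moments}
There are centered Gaussian vectors $N_x(t)$, with covariance at most the identity, such that
\[
|Z_x(t)|\leq C\rme^{-c\lambda t}|Z_x(0)|+\frac{CG}{\sigma}+|N_x(t)|.
\]
\end{lemma}

The next lemma says that signals travel at a speed at most $C\lambda/\sigma=C\min(1,\xi^{-1})$. It combines the classical iteration of~\cite{MPPT} with Girsanov's theorem.

\begin{lemma}
\label{lem:cone}
Let $Q\subset A\subset\Lambda$ with $\dist(Q,\Lambda\setminus A)\geq D>0$. If $z$ and $z'$ coincide outside $Q$, then
\[
\TV\big(\nu_t^z|_{\Lambda\setminus A},\nu_t^{z'}|_{\Lambda\setminus A}\big)^2\leq C|A|\,G^2\,\frac t\xi\,\exp\Big(\frac{C\lambda t}{\sigma}-\frac{2D}R\Big).
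\]
\end{lemma}

\begin{proof}
Let $Z$ start from $z$. Define a process $Y$ starting from $z'$ as follows: $Y_x=Z_x$ for $x\notin A$, while for $x\in A$ it solves~\eqref{eq:Langevin} with the same Brownian motions as~$Z$. Let $g_x(t)$ be the difference between the values of $-\nabla_x\Phi+\tau F_x$ at $Y(t)$ and at $Z(t)$. Set $m_0=\max_x|g_x|\leq4G$ and, for $j\geq1$,
\[
m_j(t)=\max\{|g_x(t)|:\dist(x,Q)>jR\}.
\]
The difference of the positions at a site $y$ is $\int_0^tk(t-s)g_y(s)\,ds$ if $y\in A\setminus Q$, and vanishes if $y\notin A$. Hence $m_{j+1}(t)\leq C\int_0^t|k(t-s)|\,m_j(s)\,ds$. By~\eqref{eq:k}, $m_j(t)$ is at most $4G(Ct)^{2j}/(2j)!$, and also at most $4G(Ct/\xi)^j/j!$. Using the first bound for $\xi\leq1$ and the second one for $\xi\geq1$, we obtain
\begin{equation}
\label{eq:LR}
m_j(t)\leq4G\exp\Big(\frac{C\lambda t}\sigma-j\Big).
\end{equation}
Now $Y$ solves~\eqref{eq:Langevin} with the additional drift $-g_x$ on the momenta of the sites $x\notin A$. This drift vanishes except on at most $C|A|$ sites, where it is bounded by $m_{\lceil D/R\rceil-1}$. By Girsanov's theorem, the entropy of the law of $Y(t)$ relative to $\nu_t^{z'}$ is at most $(4\xi)^{-1}\E\int_0^t\sum_{x\notin A}|g_x|^2$. Since $Y=Z$ outside $A$, Pinsker's inequality gives the claim.
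\end{proof}

\section{Exponential convergence of the law}
\label{sec:cv}

\subsection{Estimates uniform in the volume}

\begin{theorem}
\label{thm:cv}
Under Assumptions~\ref{ass:local} and~\ref{ass:LSI}, there exist $\delta\in(0,1/\rme]$ and $c,C>0$ such that the following holds for all $\xi>0$ whenever $\alpha\leq\delta$. Let $\eta_t,\eta'_t$ be the laws of two solutions of~\eqref{eq:Langevin} whose initial conditions satisfy $\E|Z_x(0)|^2\leq E$ for all~$x$. Then, for all $S\subset\Lambda$ and $t\geq CL/\lambda$,
\begin{equation}
\label{eq:cv}
\TV\big(\eta_t|_S,\eta'_t|_S\big)\leq C(1+E)\,|S|\,\rme^{-rt},
\qquad
r=c\,\min(\xi,\xi^{-1})\,\min\Big(1,\frac{\ln(1/\alpha)}{L}\Big).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof_cv}. Let us spell out the result for $G$ of order~1 and $\gamma_x\leq1$ at all sites.
\begin{enumerate}[(i)]
\item For $\xi\geq1$, $L$ is of order~1. Any $|\tau|\leq c$ is admissible and the rate is $c/\xi$. The scalings of~\cite{IOS} thus hold with a force on every particle.
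\item For $\xi\leq1/2$, any $|\tau|\leq c\,\xi^{1+d/2}|\ln\xi|^{-d/2}$ is admissible, with a rate at least $c\,\xi/|\ln\xi|$. If $|\tau|\leq c_\varepsilon\xi^{1+d/2+\varepsilon}$ for some $\varepsilon>0$, the rate is at least $c_\varepsilon\xi$, as at equilibrium.
\end{enumerate}
For a constant force, \eqref{eq:IOS} implies $\alpha\leq\delta$. Note also that the choice $S=\Lambda$ bounds the mixing time of the whole system by $CL/\lambda+Cr^{-1}\ln(2(1+E)|\Lambda|)$.

Consider now forces defined on all of $\Z^d$. We say that they satisfy the two assumptions if, for each finite box $\Lambda$, the system obtained by freezing the positions outside $\Lambda$ at~0 satisfies them, with constants independent of~$\Lambda$. The number $\alpha$ is then defined by~\eqref{eq:alpha} with $\Lambda=\Z^d$.

\begin{corollary}
\label{cor:infinite}
In this setting, if $\alpha\leq\delta$, the infinite system~\eqref{eq:Langevin} has a unique solution for each initial condition, and~\eqref{eq:cv} holds for finite sets~$S$. If $F$ does not depend on time, there is exactly one invariant probability measure. If $F$ is periodic in time, there is exactly one law which evolves periodically with the same period. In both cases~\eqref{eq:cv} applies with this steady state as $\eta'_t$, after replacing $E$ by $E+CG^2/\sigma^2$.
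\end{corollary}

\subsection{Decay of the conditional entropy}

The entropy of the whole system relative to $\mu$ remains proportional to $|\Lambda|$ because of the forcing. The entropies of marginals, which are used in~\cite{HS,Fritz}, are local quantities. However, they do not rule out that the initial condition is remembered through correlations with distant particles. We therefore condition on all particles outside a region. Conditional information plays a similar role in the study of stability in~\cite{SH}.

For $B\subset\Z^d$, let $\pi_B$ be the conditional expectation under $\mu$ given the variables outside~$B$. For $\nu=f\mu$, set
\[
h_B(\nu)=\int f\ln\frac{f}{\pi_Bf}\,d\mu.
\]
This is the entropy of $\nu$ relative to the law obtained from $\nu$ by resampling the particles of $B$ from their conditional Gibbs distribution. The following estimate is the main step towards Theorem~\ref{thm:cv}.

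\begin{proposition}
\label{prop:entropy}
There exist $\kappa,c_*\in(0,1]$ and $C>0$ with the following property. Let $B$ be a box, $0<a\leq c_*\sigma$, and $w_x=\rme^{-a\,\dist(x,B)/R}$. Then, for all $z$ and all $t\geq\max(1,\xi)$,
\[
h_B(\nu_t^z)\leq C\rme^{-\kappa\lambda t}\sum_{x\in\Lambda}w_x\Big(\frac{G^2}{\sigma^2}+|z_x|^2\Big)+\frac{C\tau^2}{\sigma^2}\sum_{x\in\Lambda}w_x\gamma_x^2.
\]
\end{proposition}

Two initial conditions which differ near one point lead to laws which almost agree outside a light cone, by Lemma~\ref{lem:cone}. By Proposition~\ref{prop:entropy}, both laws are almost Gibbsian inside the cone given the outside. They are therefore close in total variation on the whole system, whatever its size.

\section{Sharpness of the bound on the forcing}
\label{sec:sharp}

One could suspect that the factor $\xi^{d/2}$ is an artefact, and that a force of order $\xi$ per particle is always admissible. The next result shows that this is not so.

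\begin{theorem}
\label{thm:sharp}
Let $d\geq1$ and $\cD=\R^2$. There are constants $M,c,C,\xi_0>0$, depending only on $d$, with the following property. Let
\[
0<\xi\leq\xi_0,\qquad\tau=\Gamma\,\xi^{1+d/2},\qquad C|\ln\xi|^{1/2}\leq\Gamma\leq\xi^{-d/2}.
\]
Then there exist
\begin{itemize}
\item a finite set $\Lambda\ni0$ and a potential with $\nabla^2U\geq1/2$, which satisfies Assumption~\ref{ass:local} with $R=1$, the constant $M$, and $G=C\Gamma$;
\item forces $F_x(t)$ which are independent of $q$, $2\pi$-periodic, and bounded by~1;
\item two initial conditions with $|z_x|,|z_x'|\leq C\Gamma$ for all $x$,
\end{itemize}
such that
\[
\forall t\in\big[0,\rme^{c\Gamma^2}\big],\qquad\TV\big(\nu_t^z|_{\{0\}},\nu_t^{z'}|_{\{0\}}\big)\geq\frac12.
\]
\end{theorem}

The potential depends on $\xi$ and $\Gamma$, but the constants $R,M,\rho$ entering Theorem~\ref{thm:cv} do not. In this example $L$ is of order $|\ln\xi|$ and $\alpha$ is of order~$\Gamma$. Thus~\eqref{eq:cv} holds for $\alpha\leq\delta$, while no rate polynomial in $\xi$ is possible when $\alpha/\sqrt L\to\infty$. For $\Gamma=\xi^{-\varepsilon}$ with $0<\varepsilon\leq d/2$, the relaxation time is at least $\exp(c\,\xi^{-2\varepsilon})$.

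The mechanism is focusing. Waves travel a distance $1/\xi$ before they are damped, so that the work performed on $\xi^{-d}$ particles can be delivered to a single one. If this particle is anharmonic, it becomes bistable.

\section{Proofs of the results}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:entropy}}

Let $f=f_t$ be the density of the law with respect to $\mu$, and set
\[
u_x=\nabla_{p_x}\ln f,\qquad v_x=\nabla_{q_x}\ln f,\qquad I_x^p=\int|u_x|^2f\,d\mu,\qquad I_x^q=\int|v_x|^2f\,d\mu.
\]
The generator is $\cL=\cL_{\rm ham}+\xi\cL_{\rm FD}+\tau F\cdot\nabla_p$, where $\cL_{\rm ham}=p\cdot\nabla_q-\nabla U\cdot\nabla_p$ and $\cL_{\rm FD}=\Delta_p-p\cdot\nabla_p$. The density evolves as
\begin{equation}
\label{eq:FP}
\partial_tf=\cL^*f,\qquad\cL^*=-\cL_{\rm ham}+\xi\cL_{\rm FD}-\tau F\cdot\nabla_p+\tau F\cdot p.
\end{equation}
In Steps~1 to~3 we start from a smooth density which is bounded above and below and has bounded derivatives. By the Feynman--Kac formula for~\eqref{eq:FP}, the functions $f_t$, $1/f_t$ and the derivatives of $f_t$ then grow at most exponentially in~$z$, locally uniformly in time. Since $\mu$ has Gaussian tails, all integrations by parts are justified.

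\paragraph{Step 1: one box.}
Let $B_j$ be the set of sites of $\Lambda$ at distance at most $jR$ from $B$, and write $h_j=h_{B_j}$ and $\pi_j=\pi_{B_j}$. Fix $j\geq1$. Let $\psi=\ln\pi_jf$, and let $\overline\E$ be the conditional expectation under $f\mu$ given the variables outside~$B_j$. For $x\notin B_j$, one has $\overline u_x:=\nabla_{p_x}\psi=\overline\E u_x$. Moreover,
\[
\frac d{dt}\int f\ln f\,d\mu=\sum_x\Big(-\xi I_x^p+\tau\int F_x\cdot u_x\,f\,d\mu\Big),
\qquad
\frac d{dt}\int f\psi\,d\mu=\int f\,\cL\psi\,d\mu.
\]
We compute the last integral. As $\cL_{\rm FD}\psi$ depends only on the variables outside $B_j$,
\[
\int f\,\cL_{\rm FD}\psi\,d\mu=-\sum_{x\notin B_j}\int|\overline u_x|^2f\,d\mu.
\]
Since $\int(\pi_jf)\,\cL_{\rm ham}\psi\,d\mu=0$, we also have
\[
\int f\,\cL_{\rm ham}\psi\,d\mu=\int(f-\pi_jf)\,\cL_{\rm ham}\psi\,d\mu=-\sum_{x\notin B_j}\int\varrho_x\cdot\overline u_x\,f\,d\mu,
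\qquad
\varrho_x=\overline\E\,\nabla_x\Phi-\pi_j\nabla_x\Phi.
\]
By Pythagoras' theorem for $\overline\E$, it follows that
\begin{equation}
\label{eq:dh}
\begin{aligned}
\frac{dh_j}{dt}={}&\sum_{x\in B_j}\Big(-\xi I_x^p+\tau\int F_x\cdot u_x\,f\,d\mu\Big)\\
&+\sum_{x\notin B_j}\int\Big(-\xi|u_x-\overline u_x|^2+\tau F_x\cdot(u_x-\overline u_x)+\varrho_x\cdot\overline u_x\Big)f\,d\mu.
\end{aligned}
\end{equation}
If $x\notin B_{j+1}$, then $F_x$ and $\nabla_x\Phi$ do not depend on the variables in $B_j$. For such sites $\varrho_x=0$ and the term containing $\tau$ integrates to zero, so that their contribution is nonpositive.

To bound $\varrho=(\varrho_x)_{x\notin B_j}$, fix the variables outside $B_j$ and a unit vector $e$. The function $\sum_{x\notin B_j}e_x\cdot\nabla_x\Phi$ is $C$-Lipschitz, and depends on the variables of $B_j$ only through the shell $B_j\setminus B_{j-1}$. By Assumption~\ref{ass:LSI} and Herbst's argument~\cite{BGL}, it is sub-Gaussian under the conditional Gibbs measure, with constant~$C$. The entropy inequality then bounds $(e\cdot\varrho)^2$ by $C$ times the relative entropy of the conditional law of the shell. By the chain rule, the average of this relative entropy is
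\[
\int f\ln\frac{\pi_{j-1}f}{\pi_jf}\,d\mu=h_j-h_{j-1}\geq0.
\]
Choosing $e=\varrho/|\varrho|$ gives $\int|\varrho|^2f\,d\mu\leq C(h_j-h_{j-1})$. We insert this in~\eqref{eq:dh}, use $\int|\overline u_x|^2f\,d\mu\leq I_x^p$, and apply Young's inequality to the terms containing~$\tau$:
\begin{equation}
\label{eq:dh2}
\frac{dh_j}{dt}\leq-\frac\xi2\sum_{x\in B_j}I_x^p+C\,(h_j-h_{j-1})^{1/2}\Big(\sum_{x\in B_{j+1}\setminus B_j}I_x^p\Big)^{1/2}+\frac{\tau^2}{\xi}\sum_{x\in B_{j+1}}\gamma_x^2.
\end{equation}

\paragraph{Step 2: averaging over the size of the box.}
Let $\beta_j=(1-\rme^{-a})\rme^{-a(j-1)}$ for $j\geq1$, and
\[
H=\sum_{j\geq1}\beta_jh_j,\qquad\overline w_x=\sum_{j\geq1\,:\,x\in B_j}\beta_j.
\]
Then $H\geq h_B$, and $w_x\leq\overline w_x\leq\rme^aw_x$. In particular the weights of sites at distance at most $R$ are comparable. We write
\[
I^p=\sum_x\overline w_xI_x^p,\qquad I^q=\sum_x\overline w_xI_x^q,\qquad\Sigma=\sum_x\overline w_x\gamma_x^2.
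\]
Assumption~\ref{ass:LSI}, tensorized with the Gaussian inequality for the momenta, gives
\begin{equation}
\label{eq:LSI}
H\leq C(I^p+I^q).
\end{equation}
A summation by parts yields $\sum_j\beta_j(h_j-h_{j-1})\leq aH$. Furthermore $\beta_j=(\rme^a-1)\overline w_x\leq2a\overline w_x$ for $x\in B_{j+1}\setminus B_j$. Summing~\eqref{eq:dh2} and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\label{eq:dH}
\frac{dH}{dt}\leq-\frac\xi2I^p+Ca\sqrt{HI^p}+\frac{C\tau^2}\xi\Sigma\leq-\frac{3\xi}8I^p+\frac{Ca^2}\xi H+\frac{C\tau^2}\xi\Sigma.
\end{equation}

\paragraph{Step 3: hypocoercivity.}
Following the entropic method of~\cite{Villani}, we add a Fisher information to $H$. We use the degenerate derivative $\nabla_p+\nabla_q$ of~\cite{Talay,IOS}, and set
\[
J=\sum_x\overline w_x\int|u_x+v_x|^2f\,d\mu.
\]
By~\eqref{eq:FP}, the function $g_x=(\nabla_{p_x}+\nabla_{q_x})f$ satisfies $\partial_tg_x=\cL^*g_x+(s_x-v_x)f$, where
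\[
s_x=-\xi u_x+\tau F_x+\sum_y\Big[(\nabla_x\nabla_yU-\tau\nabla_xF_y)\,u_y+\tau(\nabla_xF_y)\,p_y\Big].
\]
The map $\Psi(g,f)=|g|^2/f$ is convex and homogeneous of degree one. Therefore $\partial_g\Psi\cdot\cL^*g+\partial_f\Psi\,\cL^*f\leq\cL^*\Psi$, and the right-hand side has integral zero. This gives
\[
\frac d{dt}\int|u_x+v_x|^2f\,d\mu\leq2\int(u_x+v_x)\cdot(s_x-v_x)\,f\,d\mu\leq\int\Big(-\frac12|v_x|^2+\frac32|u_x|^2+4|s_x|^2\Big)f\,d\mu.
\]
An integration by parts shows that $\int|p_y|^2f\,d\mu=n+\int p_y\cdot u_y\,f\,d\mu$, whence $\int|p_y|^2f\,d\mu\leq2n+I_y^p$. Since $|\tau|\gamma_y\leq1$, we obtain
\begin{equation}
\label{eq:dJ}
\frac{dJ}{dt}\leq-\frac12I^q+C(1+\xi^2)I^p+C\tau^2\Sigma.
\end{equation}
Let $\mathscr F=H+c_0\lambda J$. Because $\lambda(1+\xi^2)\leq2\xi$ and $\lambda\leq1/\xi$, the estimates~\eqref{eq:dH} and~\eqref{eq:dJ} imply, for $c_0$ small enough,
\[
\frac{d\mathscr F}{dt}\leq-\frac{c_0\lambda}2(I^p+I^q)+\frac{Ca^2}\xi H+\frac{C\tau^2}\xi\Sigma.
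\]
Now $a^2/\xi\leq c_*^2\lambda$, and $H\leq\mathscr F\leq C(I^p+I^q)$ by~\eqref{eq:LSI}. For $c_*$ small enough we arrive at $\mathscr F'\leq-\kappa\lambda\mathscr F+C\tau^2\Sigma/\xi$. Consequently, for any starting time $t_0\leq t$,
\begin{equation}
\label{eq:Gronwall}
h_B(t)\leq C\rme^{-\kappa\lambda(t-t_0)}(I^p+I^q)(t_0)+\frac{C\tau^2}{\sigma^2}\Sigma.
\end{equation}
This inequality extends to all densities $f_{t_0}$ with finite Fisher information. Indeed, approximate $\sqrt{f_{t_0}}$ in $H^1(\mu)$ by smooth compactly supported functions $\phi_i$, apply~\eqref{eq:Gronwall} to the normalized functions $\phi_i^2+1/i$, and use the lower semicontinuity of the relative entropy.

\paragraph{Step 4: regularization.}
Take $t_0=\max(1,\xi)$, so that $\lambda t_0\leq1$, and start from~$z$. We bound the Fisher information at time $t_0$ by Bismut's integration by parts. Fix $x$ and a smooth function $\chi:[0,t_0]\to\R^n$ with $\chi(0)=\chi'(0)=0$. Adding $\varepsilon(\chi,\chi')$ to the trajectory of the particle $x$ amounts to adding a bounded adapted drift to the Brownian motions. To first order in $\varepsilon$ this drift is $\varepsilon b$, with
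\[
\sqrt{2\xi}\,b_y=\mathbf 1_{y=x}(\chi''+\xi\chi')+(\nabla_y\nabla_xU-\tau\nabla_xF_y)\chi.
\]
Differentiating Girsanov's formula at $\varepsilon=0$ gives $\E[\partial\varphi(Z(t_0))]=\E[\varphi(Z(t_0))\int_0^{t_0}b\cdot dW]$, where $\partial$ is the derivative in $z_x$ along $(\chi(t_0),\chi'(t_0))$. The logarithmic derivative of $\nu^z_{t_0}$ in this direction therefore has a second moment at most
\[
\E\int_0^{t_0}|b|^2\leq\frac C\xi\int_0^{t_0}\big(|\chi''|^2+\xi^2|\chi'|^2+|\chi|^2\big).
\]
For a unit vector in the position, let $\chi$ vary on the time scale $t_0$. For a unit vector in the momentum, take $\chi$ of size $1/t_0$, supported in $[t_0-1/t_0,t_0]$. In both cases the bound is at most $C/\sigma$. Hence $\nu^z_{t_0}$ has a density with finite Fisher information. Adding the logarithmic derivatives $-\nabla_xU$ and $-p_x$ of $\mu$, and using Lemma~\ref{lem:moments}, we get
\[
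I_x^p(t_0)+I_x^q(t_0)\leq C\Big(\frac{G^2}{\sigma^2}+|z_x|^2\Big).
\]
Together with~\eqref{eq:Gronwall}, this proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:cv}}
\label{sec:proof_cv}

We show that the evolution contracts a sum of local oscillations, as in Dobrushin's method~\cite{Dobrushin}. The oscillations are weighted by Lyapunov functions, as in~\cite{HM}.

\paragraph{Choice of the scales.}
We decrease $\kappa$ if necessary, so that it is smaller than the constant $c$ of Lemma~\ref{lem:moments}. Set
\[
T=\frac{KL}\lambda,\qquad\ell=\Big\lceil\frac{C_1KL}\sigma\Big\rceil,\qquad a=c_1\sigma.
\]
The constant $C_1\geq8R$ is fixed first, large enough for~\eqref{eq:far} below. We then take $c_1=\min(c_*,1/16,\kappa/(40C_1))$. The constant $K\geq1$ is chosen last, and the constants $C$ do not depend on it until then. For $K$ large enough, uniformly in $L\geq1$,
\begin{equation}
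\label{eq:scales}
1\leq a\ell\leq\frac{\kappa KL}{20},\qquad\frac{G^2\ell^d}{\sigma^2}\leq C(KL)^d\rme^{(d+2)L}\leq C\rme^{\kappa KL/4}.
\end{equation}

Partition $\Z^d$ into the blocks $Q_b=\ell b+\{0,\dots,\ell-1\}^d$, $b\in\Z^d$, and define
\[
V_b(z)=1+\frac{\sigma^2}{G^2\ell^d}\sum_{x\in\Lambda}\rme^{-a\,\dist(x,Q_b)/R}|z_x|^2.
\]
The exponential weights have a sum at most $C\ell^d$, since $a\ell\geq1$. By the triangle inequality and by Lemma~\ref{lem:moments},
\begin{equation}
\label{eq:V}
V_{b'}\leq\rme^{a\ell|b-b'|/R}\,V_b,\qquad\|V_b\|_{L^2(\nu_T^z)}\leq C\big(1+\rme^{-\kappa KL}V_b(z)\big).
\end{equation}
For a bounded measurable function $\varphi$, let
\[
\osc_b(\varphi)=\sup\Big\{\frac{|\varphi(z)-\varphi(z')|}{V_b(z)+V_b(z')}:\ z=z'\text{ outside }Q_b\Big\},\qquad\tn\varphi=\sum_b\osc_b(\varphi).
\]
Write $P_{s,t}\varphi(z)=\E[\varphi(Z(t))\,|\,Z(s)=z]$. We claim that
\begin{equation}
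\label{eq:contraction}
\tn{P_{s,s+T}\varphi}\leq C\big(\rme^{-\kappa KL/8}+K^{d/4}\alpha^{1/2}\big)\tn\varphi.
\end{equation}
The assumptions are invariant under time shifts, so that we may take $s=0$.

\paragraph{Comparison of two laws.}
Fix $b$ and two configurations $z,z'$ which coincide outside $Q_b$. Set $\nu=\nu_T^z$, $\nu'=\nu_T^{z'}$ and $\mathcal V=V_b(z)+V_b(z')$. Let $A_0=\emptyset$, and for $k\geq1$ let $A_k$ be the union of the blocks $Q_{b'}$ with $|b'-b|\leq k$. Define
\[
\Delta_k=\TV\big(\nu|_{\Lambda\setminus A_k},\nu'|_{\Lambda\setminus A_k}\big).
\]
We have $\lambda T/\sigma\leq\ell/C_1$ and $G^2T/\xi\leq\rme^{3KL}\leq\rme^{3\ell/C_1}$. Lemma~\ref{lem:cone} with $D=k\ell$ therefore gives, if $C_1$ is large enough,
\begin{equation}
\label{eq:far}
\forall k\geq1,\qquad\Delta_k^2\leq C(k\ell)^d\exp\Big(\frac{C\ell}{C_1}-\frac{2k\ell}R\Big)\leq C\rme^{-k\ell/R}.
\end{equation}

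Next we apply Proposition~\ref{prop:entropy} with $B=A_1$. The corresponding weights satisfy $w_x\leq\rme^{a\ell}\rme^{-a\,\dist(x,Q_b)/R}$. Moreover each block is covered by at most $CK^d$ of the cubes appearing in~\eqref{eq:alpha}, so that $\tau^2\sigma^{-2}\sum_xw_x\gamma_x^2\leq CK^d\alpha^2$. In view of~\eqref{eq:scales},
\[
h_{A_1}(\nu)+h_{A_1}(\nu')\leq C\rme^{-\kappa KL/2}\mathcal V+CK^d\alpha^2.
\]
After resampling the particles in $A_1$, the two laws are at distance exactly $\Delta_1$. By Pinsker's inequality,
\begin{equation}
\label{eq:near}
\Delta_0\leq h_{A_1}(\nu)^{1/2}+\Delta_1+h_{A_1}(\nu')^{1/2}\leq C\big(\rme^{-\kappa KL/4}\mathcal V^{1/2}+K^{d/2}\alpha\big).
\end{equation}

\paragraph{Proof of~\eqref{eq:contraction}.}
For a configuration $y$, let $y^k$ be obtained by setting the variables in $A_k$ to~0. Define $\varphi_k(y)=\varphi(y^k)-\varphi(y^{k+1})$. Then $\varphi=\varphi(0)+\sum_{k\geq0}\varphi_k$, the sum being finite, and $\varphi_k$ depends only on the variables outside~$A_k$. Setting variables to~0 does not increase the functions $V_{b'}$. Changing one block at a time, we therefore get
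\[
|\varphi_k(y)|\leq2\sum_{|b'-b|\leq k+1}\osc_{b'}(\varphi)\,V_{b'}(y^k).
\]
The Cauchy--Schwarz inequality with respect to the measure $\big|\nu|_{\Lambda\setminus A_k}-\nu'|_{\Lambda\setminus A_k}\big|$, combined with~\eqref{eq:V}, yields
\[
|\nu(\varphi_k)-\nu'(\varphi_k)|\leq C\Delta_k^{1/2}\Big(1+\rme^{-\kappa KL+a\ell(k+1)/R}\,\mathcal V\Big)\sum_{|b'-b|\leq k+1}\osc_{b'}(\varphi).
\]
For $k=0$, the factor in front of the sum is at most $C(\rme^{-\kappa KL/8}+K^{d/4}\alpha^{1/2})\mathcal V$. This follows from~\eqref{eq:near}, \eqref{eq:scales} and $\Delta_0\leq1\leq\mathcal V$. For $k\geq1$, it is at most $C\rme^{-k\ell/(8R)}\mathcal V\leq C\rme^{-kKL}\mathcal V$, by~\eqref{eq:far} and $a\leq1/16$. We sum over $k$, divide by $\mathcal V$, take the supremum over $z,z'$, and sum over~$b$. Each $b'$ is counted $(2k+3)^d$ times in the term of index $k$, and~\eqref{eq:contraction} follows.

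\paragraph{Conclusion.}
Fix $K$ so large that $C\rme^{-\kappa KL/8}\leq\rme^{-L}/2$ for all $L\geq1$. Then fix $\delta$ so small that $CK^{d/4}\alpha^{1/2}\leq\alpha^{1/4}/2$ for $\alpha\leq\delta$. The contraction factor in~\eqref{eq:contraction} is now at most $\theta=\max(\rme^{-L},\alpha^{1/4})$.

Let $\varphi$ be the indicator function of an event depending on the sites of $S$, so that $\tn\varphi\leq|S|$. For $t\geq2T$, write $t=s+jT$ with $0\leq s<T$ and $j\geq t/(2T)$. The function $\psi=P_{s,t}\varphi$ satisfies $\tn\psi\leq\theta^j|S|$ and
\[
|\psi(y)-\psi(0)|\leq2\sum_b\osc_b(\psi)V_b(y).
\]
By Lemma~\ref{lem:moments}, the averages of $V_b$ under $\eta_s$ and $\eta_s'$ are at most $C(1+E)$. Hence
\[
|\eta_t(\varphi)-\eta_t'(\varphi)|=|\eta_s(\psi)-\eta_s'(\psi)|\leq C(1+E)\,|S|\,\theta^{t/(2T)},
\]
which is~\eqref{eq:cv}.\qed

\subsection{Proof of Corollary~\ref{cor:infinite}}

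Consider two solutions, in volumes containing a box $\Lambda$, with the same noise and the same initial condition in~$\Lambda$. The iteration leading to~\eqref{eq:LR} applies with $Q=\Z^d\setminus\Lambda$. It shows that, on bounded time intervals, the two solutions differ at the site $x$ by $\mathrm O(\rme^{-\dist(x,Q)/R})$, uniformly in the noise and the initial condition. The finite volume solutions therefore converge to a solution of the infinite system, and this solution is unique. Moreover, if $\varphi$ is bounded, Lipschitz and local, $P_{s,t}\varphi$ is the uniform limit of its finite volume versions. Such functions determine the total variation distance between marginals, so that~\eqref{eq:cv} passes to the limit.

Let $F$ have period $\Theta$. By Lemma~\ref{lem:moments}, the laws $\nu_t^0$ have uniformly bounded second moments. By~\eqref{eq:cv}, the finite marginals of $(\nu^0_{j\Theta})_{j\geq0}$ are then Cauchy sequences in total variation. Their limits define a law which is invariant under $P_{0,\Theta}$, because $P_{0,\Theta}\varphi$ is a uniform limit of bounded local functions.

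Conversely, let $\eta$ be any law invariant under $P_{0,\Theta}$. Letting $t=j\Theta\to\infty$ in Lemma~\ref{lem:moments} shows that $\int|z_x|^2d\eta\leq CG^2/\sigma^2$ for all~$x$. Uniqueness then follows from~\eqref{eq:cv}. If $F$ does not depend on time, the same argument shows that $\nu_t^0$ converges as $t\to\infty$, and its limit is invariant at all times.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

In this section, constants depend only on $d$, the friction is small, and $\R^2$ is identified with $\mathbb C$.

\paragraph{Step 1: a focusing network.}
Let $N=\lceil1/\xi\rceil$. For $0\leq k\leq d$, the sites of level $k$ are the points $(x_1,\dots,x_k,0,\dots,0)$ with $1\leq x_1,\dots,x_k\leq N$. Let $\Lambda$ be the set of all these sites, so that $|\Lambda|\leq C\xi^{-d}$. Each site $y$ of level $k-1$ carries the line $y+e_k,\dots,y+Ne_k$, whose sites have level~$k$. Consecutive sites of a line are joined by a bond of strength $J$, and $y$ is joined to $y+e_k$ by a bond of strength $J\sqrt\xi$. Here $J>0$ is a small absolute constant, fixed in Step~3. Let $\mathsf J$ be the symmetric matrix of the strengths. Each site has at most three bonds, hence $\|\mathsf J\|\leq3J$.

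We construct $g\in\mathbb C^\Lambda$ such that $g_0=1$ and $(\ri\xi-\mathsf J)g$ vanishes at all sites $x\neq0$. For $x$ of level $k$, take
\[
g_x=\xi^{k/2}\prod_{i=1}^k\phi^{(i)}_{x_i}.
\]
The equations are satisfied provided that, for $1\leq k\leq d$ and $1\leq j\leq N$,
\begin{equation}
\label{eq:line}
J\big(\phi^{(k)}_{j-1}+\phi^{(k)}_{j+1}\big)=\zeta_k\,\phi^{(k)}_j,\qquad\phi^{(k)}_0=1,\qquad\phi^{(k)}_{N+1}=0,
\end{equation}
where $\zeta_d=\ri\xi$ and $\zeta_k=\ri\xi-J\xi\phi_1^{(k+1)}$ for $0\leq k<d$.

We show by descending induction on $k$ that $\mathrm{Im}\,\zeta_k\geq\xi$ and $|\zeta_k|\leq C\xi$. If this holds for some $k\geq1$, then $\zeta_k=2J\cos\vartheta$ with $|\vartheta-\pi/2|\leq C\xi$ and $|\mathrm{Im}\,\vartheta|\geq c\xi$. The solution of~\eqref{eq:line} is
\[
\phi_j^{(k)}=\frac{\sin((N+1-j)\vartheta)}{\sin((N+1)\vartheta)}.
\]
Since $\sinh|\mathrm{Im}\,w|\leq|\sin w|\leq\cosh(\mathrm{Im}\,w)$ for $w\in\mathbb C$, we have $|\phi_j^{(k)}|\leq C$ for all $j$, and $|\phi_j^{(k)}|\geq c$ for $j\leq N/2$. Multiplying~\eqref{eq:line} by the conjugate of $\phi^{(k)}_j$ and summing over $j$ gives
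\[
-J\,\mathrm{Im}\,\phi_1^{(k)}=\mathrm{Im}\,\zeta_k\sum_{j=1}^N|\phi_j^{(k)}|^2\geq0.
\]
The required bounds on $\zeta_{k-1}$ follow. We conclude that
\begin{equation}
\label{eq:g}
(\ri\xi-\mathsf J)g=\zeta_0\mathbf 1_{\{0\}},\qquad\xi\leq|\zeta_0|\leq C\xi,\qquad c\,\xi^{-d/2}\leq\|g\|_{\ell^1}\leq C\xi^{-d/2}.
\end{equation}

\paragraph{Step 2: two linear responses.}
Choose $f_x\in\mathbb C$ with $|f_x|=1$ and $f_xg_x=|g_x|$, and set $F_x(t)=f_x\rme^{\ri t}$. Let $\Pi_0$ be the projection on the site~0. For $\epsilon\in\{0,1/10\}$, consider the harmonic lattice with stiffness matrix $\mathsf K_\epsilon=\mathrm{Id}-\mathsf J-\epsilon\Pi_0$. In the absence of noise it has the periodic solution $q(t)=u^\epsilon\rme^{\ri t}$, where
\[
(\ri\xi-\mathsf J-\epsilon\Pi_0)\,u^\epsilon=\tau f.
\]
The matrix $\mathsf J+\epsilon\Pi_0$ is real and symmetric, so that $\|u^\epsilon\|_{\ell^2}\leq\tau|\Lambda|^{1/2}/\xi\leq C\Gamma$. Multiplying the equation at the site $x$ by $g_x$, summing, and using~\eqref{eq:g}, we obtain
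\[
u_0^\epsilon=\frac{\tau\|g\|_{\ell^1}}{\zeta_0-\epsilon}.
\]
Thus $A:=|u_0^0|$ lies between $c\Gamma$ and $C\Gamma$, whereas $|u_0^{1/10}|\leq C\xi A\leq A/8$.

\paragraph{Step 3: the potential.}
Let $\chi$ be smooth and nonincreasing, equal to~1 on $[0,1/4]$ and to~0 on $[1/2,\infty)$. Let $\Phi_0$ be the radial function on $\R^2$ with radial derivative $-r\chi(r/A)/10$. Its Hessian is bounded by $C$, and is bounded below by $-1/10$. Let $\iota_0:\R^2\to\R^2$ be a fixed smooth map with compact support, equal to the identity on the unit disc. Set $\iota(q)=A'\iota_0(q/A')$ with $A'=A+\max_\epsilon\|u^\epsilon\|_{\ell^2}$, and define
\[
\Phi(q)=\Phi_0(q_0)-\frac12\sum_{x,y}\mathsf J_{xy}\,\iota(q_x)\cdot\iota(q_y).
\]
The Hessian of the last term has a norm at most $J$ times an absolute constant. We fix $J\leq1/12$ such that this norm is at most $1/4$. Then $\nabla^2U\geq1/2$ and $\mathsf K_\epsilon\geq1/2$, and Assumption~\ref{ass:local} holds with $R=1$, $M\leq C$ and $G\leq C\Gamma$. By construction, for both values of $\epsilon$,
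\begin{equation}
\label{eq:linear_region}
\nabla U(q)=\mathsf K_\epsilon q\qquad\text{whenever}\qquad\max_x|q_x-u_x^\epsilon\rme^{\ri t}|\leq A/8\ \text{ for some }t.
\end{equation}

\paragraph{Step 4: the effect of the noise.}
Start from $(q,p)=(u^\epsilon,\ri u^\epsilon)$. The solution of the harmonic Langevin dynamics is the periodic solution plus a centered Gaussian process $(\widetilde q,\widetilde p)$. The covariance of this process is bounded by the Gibbs covariance $\mathrm{diag}(\mathsf K_\epsilon^{-1},\mathrm{Id})\leq2$. By~\eqref{eq:linear_region}, the solution of~\eqref{eq:Langevin} coincides with the harmonic one as long as $\max_x|\widetilde q_x|\leq A/8$.

The supremum of $|\widetilde q_x|$ over $[j,j+1]$ is at most $|\widetilde q_x(j)|+\int_j^{j+1}|\widetilde p_x|$. Both terms have Gaussian tails, the second one by Jensen's inequality. A union bound gives
\[
\mathbb P\Big(\sup_{s\leq t}\max_x|\widetilde q_x(s)|>\frac A8\Big)\leq C\xi^{-d}(1+t)\,\rme^{-c'\Gamma^2}.
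\]
The right-hand side is at most $1/4$ for $t\leq\rme^{c'\Gamma^2/2}$, provided $\Gamma\geq C|\ln\xi|^{1/2}$ with $C$ large enough. At such times, the event $\{|q_0(t)|\geq A/2\}$ has probability at least $3/4$ for $\epsilon=0$, and at most $1/4$ for $\epsilon=1/10$. This proves the theorem.\qed

\end{document}
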